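\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\NTP}{NTP}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\NIP}{NIP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Zz}{\mathbb{Z}}

\begin{document}

\title{Engel groups with $\mbox{NTP}_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded Engel groups definable in stable theories are known to be nilpotent. We prove that the same is true in simple theories and in strong theories. This settles the simple case, and the strongly dependent case, of a problem raised by d'Elb\'ee, Davoust and Tindzogho Ntsiri. The main step uses the chain condition of Chernikov, Kaplan and Simon to show that every locally nilpotent $n$-Engel subgroup of an $\NTP_{2}$ group is nilpotent. It also follows that $\NTP_{2}$ nil rings of bounded index are nilpotent.
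\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{$n$-Engel} if it satisfies the law $[x,y,\ldots,y]=1$, with $y$ repeated $n$ times. Finite Engel groups are nilpotent by a theorem of Zorn, but infinite ones need not be. For example, the restricted wreath product of $\Zz/p\Zz$ by an infinite elementary abelian $p$-group is $(p+1)$-Engel and has trivial center. Whether $n$-Engel groups are at least locally nilpotent is an old question, see \cite{Tra}.

What happens when the group has a tame first-order theory?

\begin{fact}
\begin{enumerate}
\item \cite{DW,Wag99} An $n$-Engel group with a stable theory is nilpotent.
\item \cite{Hem} (see \cite[Section 1.1]{DDT}) A locally nilpotent $n$-Engel group with a simple theory is nilpotent.
\item \cite{DDT} An $\NIP$ ring satisfying $x^{n}=0$ is nilpotent.
\end{enumerate}
\end{fact}

In \cite{DDT}, d'Elb\'ee, Davoust and Tindzogho Ntsiri conjecture that $\NIP$ $n$-Engel groups are locally nilpotent, and point out that this is also open for groups with a simple theory. They further suggest that tame uniformly locally nilpotent groups should be nilpotent, and that (3) should extend to $\NTP_{2}$ rings. Our main result is the following.

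\begin{thm}
\label{thm:main}Every $n$-Engel group definable in a simple theory, or in a strong theory, is nilpotent.
\end{thm}

Strong theories include the strongly dependent ones and those of finite burden. The passage from local to global nilpotency, on which our proof of local nilpotency also depends, works in all $\NTP_{2}$ theories.

\begin{thm}
\label{thm:local}Let $G$ be a group definable in an $\NTP_{2}$ theory. For every $n$ there is some $c$ such that all locally nilpotent $n$-Engel subgroups of $G$, definable or not, are nilpotent of class at most $c$.
\end{thm}

We do not prove the conjecture of \cite{DDT} for arbitrary $\NIP$ theories; see Section \ref{sec:questions}.

Our starting point is the observation of Chernikov, Kaplan and Simon \cite[Lemma 2.1]{CKS} that $\NTP_{2}$ forbids large families of normal subgroups that are independent up to finite index. They applied it to images of Artin-Schreier maps. In Section \ref{sec:chain} we apply it to kernels of group ring elements, and deduce that a random tuple of bounded length controls the action of a whole finite group, up to bounded index. In Section \ref{sec:local} we use this to prove Theorem \ref{thm:local} and its consequence for rings. Section \ref{sec:strong} contains the proof of Theorem \ref{thm:main}. It combines Theorem \ref{thm:local} with a version of Baer's argument on intersections of maximal nilpotent subgroups \cite{Baer}, which also underlies the stable case.

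\subsection*{Preliminaries}

We work in a monster model of $T^{\mathrm{eq}}$ and allow parameters in definitions. We write $x^{y}=y^{-1}xy$ and $[x,y]=x^{-1}x^{y}$.

An \emph{inp-pattern} of depth $\kappa$ is an array of formulas $\varphi_{i}(x,a_{i,j})$, for $i<\kappa$ and $j<\omega$, in which the $i$-th row is $k_{i}$-inconsistent for some finite $k_{i}$, and every choice of one formula from each row is consistent. A theory is \emph{strong} if there is no such pattern of infinite depth. It is $\NTP_{2}$ if there is none in which $\varphi_{i}$ and $k_{i}$ do not depend on $i$. By \cite{Che} it makes no difference whether $x$ is a singleton or a finite tuple, so $x$ may also be imaginary. Simple, $\NIP$ and strong theories are all $\NTP_{2}$.

We need two deep results on Engel groups.

\begin{fact}
\label{fac:engel}
\begin{enumerate}
\item \cite{Wil} A finitely generated residually finite $n$-Engel group is nilpotent.
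\item \cite{Zel} The class of a torsion-free nilpotent $n$-Engel group is bounded in terms of $n$.
\end{enumerate}
\end{fact}

Polycyclic-by-finite groups are residually finite. So, applying (1) to the largest residually finite quotient of a free $n$-Engel group, we get a number $f(d,n)$ bounding the class of every $d$-generated nilpotent $n$-Engel group.

\section{\label{sec:chain}Chain conditions for modules with $\NTP_{2}$}

In this section and the next we fix $n$ and a group $G$ definable in an $\NTP_{2}$ theory. We let $P$ be a finitely generated nilpotent $n$-Engel subgroup of $G$, and $V$ a finite abelian normal subgroup of $P$, written additively. Let $\Gamma$ be the image of $P$ in $\Aut(V)$. Then $\Gamma$ is finite and $V$ is a left $\Zz[\Gamma]$-module.

A number is \emph{bounded} if it has an upper bound depending only on $G$ and $n$. In particular the bound may not depend on $P$, on $V$, or on any elements of $\Gamma$ involved. For subgroups $X,Y\leq V$ we write $X\lesssim Y$ if $[X:X\cap Y]$ is bounded, and $X\sim Y$ if $X\lesssim Y\lesssim X$.

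The relation $\lesssim$ is transitive. It is preserved by sums and intersections, and by images and preimages under endomorphisms. We will only ever combine a bounded number of such steps. For an endomorphism $\rho$, we have $\rho X\lesssim Y$ if and only if $X\lesssim\rho^{-1}Y$. We call $X$ \emph{almost invariant} if $xX\lesssim X$ for all $x\in\Gamma$.

\begin{defn}
A \emph{kernel of size $B$} is a subgroup $\ker\rho_{1}\cap\dots\cap\ker\rho_{l}$ of $V$, where $l\leq B$ and each $\rho_{s}\in\Zz[\Gamma]$ is a sum of at most $B$ terms of the form $\pm x$ with $x\in\Gamma$.
\end{defn}

The next lemma is the argument of \cite[Lemma 2.1]{CKS}. Although $V$ is not uniformly definable, the cosets that we need are cut out by equations in $G$.

\begin{lem}
\label{lem:chain}For every $B$ there are $k=k(B)\geq2$ and $m=m(B)$, independent of $P$ and $V$, such that for any kernels $H_{1},\ldots,H_{k}$ of size $B$ there is some $i$ with $\left[\bigcap_{j\neq i}H_{j}:\bigcap_{j}H_{j}\right]\leq m$.
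\end{lem}

\begin{proof}
If $\rho=\sum_{s}\varepsilon_{s}x_{s}$ with $\varepsilon_{s}=\pm1$, and $a_{s}\in P$ lifts $x_{s}$, then $\rho v=\prod_{s}a_{s}v^{\varepsilon_{s}}a_{s}^{-1}$. So a kernel of size $B$ is the kernel of a homomorphism $v\mapsto\tau(v;\bar{a})$ on $V$, where $\tau$ is one of finitely many tuples of group words.

Suppose that the lemma fails. By the pigeonhole principle there is a single $\tau$ such that, for every $N$, some $V$ has kernels $H_{i}=\ker\tau(\,\cdot\,;\bar{a}_{i})$, $i<N$, with $\left[\bigcap_{j\neq i}H_{j}:\bigcap_{j}H_{j}\right]\geq N$ for all $i$. Pick $v_{i,0},\ldots,v_{i,N-1}\in\bigcap_{j\neq i}H_{j}$ in distinct cosets of $H_{i}$. Consider the $N\times N$ array of formulas
\[
\tau(x;\bar{a}_{i})=\tau(v_{i,j};\bar{a}_{i}).
\]
Its rows are $2$-inconsistent, and the path $\eta$ is realized by $\sum_{i}v_{i,\eta(i)}$. By compactness the theory has $\TP_{2}$.
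\end{proof}

\begin{cor}
\label{cor:net}Let $(H_{x})_{x\in\Omega}$ be a finite non-empty family of kernels of size $B$, and let $k,m$ be as above. For a tuple $U$ from $\Omega$ put $H_{U}=\bigcap_{u\in U}H_{u}$.
\begin{enumerate}
\item There is a $(k-1)$-tuple $U$ with $[H_{U}:H_{U}\cap H_{x}]\leq m$ for all $x\in\Omega$.
\item Let $U$ be a uniformly random $4k$-tuple. With probability at least $1/2$, we have $[H_{U}:H_{U}\cap H_{x}]\leq m$ for more than half of all $x\in\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Choose $U$ with $|H_{U}|$ minimal. Given $x$, Lemma \ref{lem:chain} provides a $(k-1)$-tuple $U'$ with $|H_{U'}|\leq m\,|H_{U}\cap H_{x}|$, and $|H_{U}|\leq|H_{U'}|$.

(2) In a list of $4k+1$ kernels, call an entry \emph{needed} if deleting it multiplies the size of the intersection by more than $m$. A needed entry is also needed in every sublist containing it. So by Lemma \ref{lem:chain} fewer than $k$ entries are needed. By symmetry, for random $U$ and $x$, the probability that $[H_{U}:H_{U}\cap H_{x}]>m$ is less than $1/4$. Now apply Markov's inequality.
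\end{proof}

The Engel condition enters through the following lemma.

\begin{lem}
\label{lem:few}Let $\Gamma_{0}\leq\Gamma$ be generated by $d$ elements. Then any product of $f(d+1,n)$ operators $x-1$, with $x\in\Gamma_{0}$, annihilates $V$.
\end{lem}

\begin{proof}
The value of such a product at $v$ is a commutator of weight $f(d+1,n)+1$ in the subgroup of $P$ generated by $v$ and lifts of the $d$ generators.
\end{proof}

Finally, we need a quantitative form of the theorem of Schlichting \cite{Sch} and Bergman--Lenstra \cite{BL}. In the present setting it has a short proof.

\begin{lem}
\label{lem:inv}If $X\leq V$ is almost invariant, then $X\sim Y$ for some $\Gamma$-invariant $Y\leq V$.
\end{lem}

\begin{proof}
Put $d(Y,X)=\log|Y|+\log|X|-2\log|Y\cap X|$, and let $\phi(Y)$ be the average of $d(Y,xX)$ over $x\in\Gamma$. We have $|Y+Y'|\,|Y\cap Y'|=|Y|\,|Y'|$ and $(Y+Y')\cap X\supseteq(Y\cap X)+(Y'\cap X)$. It follows that
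\[
\phi(Y+Y')+\phi(Y\cap Y')\leq\phi(Y)+\phi(Y').
\]
Hence the subgroups minimizing $\phi$ are closed under sums. The largest of them, $Y$, is invariant because $\phi$ is. Therefore $d(Y,X)=\phi(Y)\leq\phi(X)$, which is bounded.
\end{proof}

\section{\label{sec:local}Locally nilpotent Engel groups with $\NTP_{2}$}

We keep the notation of Section \ref{sec:chain}. Let $\Delta_{0}=\Gamma$ and $\Delta_{j+1}=\{[a,b]:a,b\in\Delta_{j}\}$. These sets are closed under conjugation and decrease with $j$. We first show that $\Gamma$ is soluble up to operators with bounded image. Comparing centralizers along a commutator series is a familiar device for groups with chain conditions, see \cite{Bry}.

\begin{lem}
\label{lem:sol}There is a bounded $D$ such that $(u-1)V\lesssim0$ for all $u\in\Delta_{D}$.
\end{lem}

\begin{proof}
For each $j$, apply Corollary \ref{cor:net}(1) to the family $\ker(u-1)$, $u\in\Delta_{j}$. We get a tuple $U_{j}$ from $\Delta_{j}$, of length $k(2)-1$, whose group of fixed points $K_{j}$ satisfies $(u-1)K_{j}\lesssim0$ for all $u\in\Delta_{j}$. Thus, for $X\leq V$,
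\begin{equation}
X\lesssim K_{j}\quad\iff\quad(u-1)X\lesssim0\mbox{ for all }u\in\Delta_{j}.\label{eq:K}
\end{equation}
In particular $K_{j}$ is almost invariant, and $K_{j}\lesssim K_{j'}$ for $j\leq j'$. None of the bounds depends on $j$ or $j'$.

The groups $H_{j,x}=(x-1)^{-1}K_{j}$ are kernels of size $B=\max(k(2),4)$. Put $l=4k(B)$, $J=f(l+1,n)$ and $D=2J$. Call an $l$-tuple $F$ from $\Gamma$ \emph{good for $j$} if it satisfies the conclusion of Corollary \ref{cor:net}(2) for the family $(H_{j,x})_{x\in\Gamma}$. By averaging, some $F$ is good for at least $J$ of the indices $j<D$. Fix such an $F$, and put $L_{j}=\bigcap_{x\in F}H_{j,x}$.

\medskip\noindent\emph{Claim. If $F$ is good for $j$, then $L_{j}\lesssim K_{j+1}$.}

\smallskip
We have $(x-1)L_{j}\lesssim K_{j}$ for more than half of all $x\in\Gamma$, and every element of $\Gamma$ is a product of two such elements. Since $xy-1=x(y-1)+(x-1)$ and $K_{j}$ is almost invariant, it follows that $(x-1)L_{j}\lesssim K_{j}$ for all $x\in\Gamma$. Hence for $a,b\in\Delta_{j}$ we get $(a-1)(b-1)L_{j}\lesssim(a-1)K_{j}\lesssim0$. As
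\[
[a,b]-1=a^{-1}b^{-1}\bigl((a-1)(b-1)-(b-1)(a-1)\bigr),
\]
the claim follows from (\ref{eq:K}).

\medskip
Now let $V_{0}=0$ and $V_{i+1}=\bigcap_{x\in F}(x-1)^{-1}V_{i}$. By Lemma \ref{lem:few}, $V_{J}=V$. If $V_{i}\lesssim K_{j}$ and $F$ is good for $j$, then $V_{i+1}\lesssim L_{j}\lesssim K_{j+1}$. Running through $J$ good indices in increasing order, we obtain $V\lesssim K_{D}$. We conclude by (\ref{eq:K}).
\end{proof}

Next we descend from $\Delta_{D}$ to $\Gamma$.

\begin{lem}
\label{lem:series}Let $j$ be bounded, and let $K\lesssim K'$ be almost invariant kernels of bounded size with $(u-1)K'\lesssim K$ for all $u\in\Delta_{j}$. Then there is a chain
\[
K\sim X_{0}\lesssim X_{1}\lesssim\dots\lesssim X_{t}\sim K'
\]
of almost invariant subgroups, with $t$ bounded, such that $(x-1)X_{i+1}\lesssim X_{i}$ for all $x\in\Gamma$ and $i<t$.
\end{lem}

\begin{proof}
We argue by induction on $j$, the case $j=0$ being trivial. Let $j>0$ and $Y_{0}=K\cap K'$, so that $Y_{0}\sim K$. Apply Corollary \ref{cor:net}(1) to the kernels $K'\cap(z-1)^{-1}Y_{0}$, $z\in\Delta_{j-1}$, to get a tuple $U$ from $\Delta_{j-1}$ of bounded length. Define
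\[
Y_{i+1}=K'\cap\bigcap_{u\in U}(u-1)^{-1}Y_{i}\qquad\mbox{for }i<s=f(|U|+1,n).
\]
These are kernels of bounded size. Since $Y_{0}$ is almost invariant we have $Y_{0}\lesssim Y_{1}$, and hence $Y_{i}\lesssim Y_{i+1}$ for all $i$.

As $K'$ is almost invariant, it has a subgroup of bounded index which is mapped into $K'$ by all products of at most $s$ operators $u-1$, $u\in U$. By Lemma \ref{lem:few} this subgroup lies in $Y_{s}$. So $Y_{s}\sim K'$.

We show by induction on $i$ that
\begin{equation}
(z-1)Y_{i+1}\lesssim Y_{i}\quad\mbox{for all }z\in\Delta_{j-1}.\label{eq:Y}
\end{equation}
For $i=0$ this is the choice of $U$. Let $i>0$ and $u\in U$. Then
\[
(u-1)(z-1)=(z-1)(u-1)+zu\,([u,z]-1),
\]
and $[u,z]\in\Delta_{j}$. Therefore
\[
(u-1)(z-1)Y_{i+1}\lesssim(z-1)Y_{i}+Y_{0}\lesssim Y_{i-1}.
\]
Since also $(z-1)Y_{i+1}\lesssim K'$, the definition of $Y_{i}$ gives (\ref{eq:Y}).

Each $Y_{i}$ is almost invariant, again by induction. Indeed, for $x\in\Gamma$ we have $xY_{i+1}\lesssim K'$, and for $u\in U$,
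\[
(u-1)xY_{i+1}=x(u^{x}-1)Y_{i+1}\lesssim xY_{i}\lesssim Y_{i}.
\]
So $xY_{i+1}\lesssim Y_{i+1}$.

By (\ref{eq:Y}), the lemma for $j-1$ applies to each pair $Y_{i}\lesssim Y_{i+1}$. Concatenating the resulting chains finishes the proof.
\end{proof}

\begin{prop}
\label{prop:module}There is a bounded $L\geq1$ such that $(x_{1}-1)\cdots(x_{L}-1)V=0$ for all $x_{1},\ldots,x_{L}\in\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sol} we may apply Lemma \ref{lem:series} with $j=D$, $K=0$ and $K'=V$. Use Lemma \ref{lem:inv} to replace the terms of the chain by invariant subgroups, take partial sums to make them nested, and add $0$ and $V$ at the ends. We get a series of submodules of $V$, of bounded length, on whose factors every $x-1$ has bounded image. It suffices to prove the statement for one such factor $M$.

Say $|(x-1)M|\leq r$ for all $x$. We count as in \cite{Neu}. At least $1/r$ of the pairs $(x,v)\in\Gamma\times M$ satisfy $xv=v$. Hence at least $1/(2r)$ of the elements of $M$ have an orbit of size at most $2r$. These elements generate a submodule $M_{1}$ of index at most $2r$.

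As $P$ is nilpotent, any product of $2r$ operators $x-1$ annihilates $M/M_{1}$. If $v$ has an orbit of size at most $2r$, then $\Gamma$ acts on the submodule generated by $v$ through a group of order at most $(2r)!$. By Lemma \ref{lem:few}, any product of $f((2r)!+1,n)$ operators $x-1$ then annihilates $v$. So such products annihilate $M_{1}$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
It is enough to bound the class of $P$. The torsion subgroup $Q$ of $P$ is finite, and by Fact \ref{fac:engel}(2) we have $\gamma_{e}(P)\leq Q$ for some bounded $e$.

Let $V$ be maximal among the abelian subgroups of $Q$ which are normal in $P$. Then $C_{Q}(V)=V$. Otherwise $C_{Q}(V)/V$ would contain a non-trivial central element of $P/V$, which we could add to $V$.

By Proposition \ref{prop:module}, $[V,P,\ldots,P]=1$ with $L$ copies of $P$. By the three subgroup lemma, $\gamma_{L}(P)$ centralizes $V$. So $\gamma_{e+L}(P)\leq C_{Q}(V)=V$, and $\gamma_{e+2L}(P)=1$.
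\end{proof}

\begin{cor}
Let $G$ be a group definable in an $\NTP_{2}$ theory. Then all residually finite $n$-Engel subgroups of $G$, and all locally finite $p$-subgroups of $G$ of finite exponent, are nilpotent.
\end{cor}

\begin{proof}
The former are locally nilpotent by Fact \ref{fac:engel}(1). In the latter, $2$-generated subgroups have bounded order by the solution of the restricted Burnside problem \cite{RBP}, so an Engel law holds. Now apply Theorem \ref{thm:local}.
\end{proof}

\begin{cor}
Let $R$ be an associative ring definable in an $\NTP_{2}$ theory. Then every subring $N$ of $R$ satisfying $x^{n}=0$ is nilpotent.
\end{cor}

\begin{proof}
The matrices $\left(\begin{smallmatrix}1+a & b\\ 0 & 1\end{smallmatrix}\right)$, with $a\in R$ quasi-regular and $b\in R$, form a definable group. Those with $a,b\in N$ form a subgroup $H$. By Levitzki's theorem \cite{Lev}, a $d$-generated ring satisfying $x^{n}=0$ is nilpotent, of class bounded in terms of $d$ and $n$. Hence $H$ is locally nilpotent and satisfies an Engel law. By Theorem \ref{thm:local} it is nilpotent, say of class $c$. This gives $a_{1}\cdots a_{c}b=0$ for all $a_{i},b\in N$.
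\end{proof}

\section{\label{sec:strong}Simple theories and strong theories}

It remains to prove local nilpotency. We begin with some group theory, most of which is well known.

\subsection{Wild subgroups}

\begin{defn}
A group is \emph{wild} if it is non-trivial, finitely generated, and has no proper subgroup of finite index.
\end{defn}

A wild group is perfect, so it is not nilpotent. Its non-trivial quotients are wild, and it acts trivially on every finite set.

\begin{lem}
\label{lem:basic}Let $G$ be an $n$-Engel group.
\begin{enumerate}
\item A finitely generated subgroup $H\leq G$ is nilpotent or contains a wild subgroup. Every wild subgroup of a quotient of $G$ is the image of a wild subgroup of $G$.
\item Maximal locally nilpotent subgroups of $G$ are self-normalizing.
\item If $G$ is infinite and $H\leq G$ is finitely generated and nilpotent, then $C_{G}(H)$ is infinite.
\item If $Z\trianglelefteq G$ is centralized by a wild $F\leq G$, then $C_{G/Z}(F)=C_{G}(F)/Z$.
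\end{enumerate}
\end{lem}

\begin{proof}
For $x,y\in G$, the finitely many elements $x,[x,y],[x,y,y],\ldots$ generate a subgroup normalized by $y$. So the conjugates of $x$ under $\langle y\rangle$ generate a finitely generated group. It follows that if $H\leq G$ is finitely generated and $H/N$ is cyclic, then $N$ is finitely generated. By induction the same holds if $H/N$ is polycyclic.

(1) Let $F$ be the intersection of all subgroups of finite index in $H$. By Fact \ref{fac:engel}(1), $H/F$ is nilpotent, so $F$ is finitely generated. If $F$ had a proper subgroup of finite index, it would have a characteristic one, $F_{0}$. But then $H/F_{0}$ would be polycyclic-by-finite, hence residually finite, which is impossible. So $F$ is trivial or wild.

For the second statement, let $H$ be generated by lifts of generators of the given wild subgroup. That subgroup is perfect and $H/F$ is nilpotent, so $F$ maps onto it.

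(2) Suppose that $y$ normalizes a locally nilpotent $S$. Any finite subset of $S$ lies in a finitely generated subgroup $S_{0}\leq S$ normalized by $y$. Then $\langle S_{0},y\rangle$ is polycyclic, so it is nilpotent by Fact \ref{fac:engel}(1). Thus $\langle S,y\rangle$ is locally nilpotent.

(3) The group $H$ has a finite subnormal series with cyclic factors. So it is enough to show that if $y$ normalizes an infinite subgroup $X$, then $C_{X}(y)$ is infinite. The fibers of the map $x\mapsto[x,y]$ on $X$ are cosets of $C_{X}(y)$, and its $n$-th iterate is constant. Hence $|X|\leq|C_{X}(y)|^{n}$.

(4) This is the argument of Gr\"un's lemma. Suppose $[g,F]\leq Z$. Both $F$ and $F^{g}$ centralize $Z$, so $[g,h]$ is central in $Z$ for $h\in F$. Then $h\mapsto[g,h]$ is a homomorphism from $F$ to an abelian group, and so it is trivial.
\end{proof}

The next lemma is the step that we borrow from Baer's method.

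\begin{lem}
\label{lem:baer}Let $S$ and $R$ be nilpotent subgroups of an Engel group, neither containing the other, with $S$ self-normalizing. Then there are $s\in S\setminus R$ and a conjugate $S'\neq S$ of $S$ such that $\langle S\cap R,s\rangle\leq S\cap S'$.
\end{lem}

\begin{proof}
Let $J=S\cap R$. By nilpotency we can pick $s\in N_{S}(J)\setminus J$ and $y_{0}\in N_{R}(J)\setminus J$. The elements $y_{i+1}=[y_{i},s]$ normalize $J$ and are eventually trivial, while $y_{0}\notin S$. So some $y=y_{i}$ satisfies $y\notin S$ and $[y,s]\in S$. Then $s^{y}\in S$, and $S'=ySy^{-1}$ is as required.
\end{proof}

\subsection{A criterion for nilpotency}

For non-empty definable sets, write $X\geq Y$ if there is a definable relation which assigns finitely many elements of $Y$ to each $x\in X$, and assigns each $y\in Y$ to some $x$. This is transitive and compatible with products. Write $X\succ Y$ if $X\geq Y\times Z$ for some infinite definable $Z$.

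A definable group dominates its definable sections in the sense of $\geq$. Moreover, suppose that $K$ and $Z$ are definable subgroups of $G$, with $Z$ infinite and $K\cap Z$ finite. Then $G\succ K$, because the product map $K\times Z\to G$ has finite fibers.

\begin{lem}
\label{lem:wf}In a strong theory there is no infinite sequence $X_{0}\succ X_{1}\succ\cdots$.
\end{lem}

\begin{proof}
Suppose $X_{i}\geq X_{i+1}\times Z_{i}$ with $Z_{i}$ infinite, for all $i$. Composing the witnessing relations, we get definable relations $R_{i}\subseteq X_{0}\times Z_{i}$ with finite fibers over $X_{0}$. By saturation these fibers have size at most some $k_{i}$. For any $z_{0}\in Z_{0},\ldots,z_{m}\in Z_{m}$, working backwards from any element of $X_{m+1}$ produces some $x\in X_{0}$ with $R_{i}(x,z_{i})$ for all $i\leq m$. Choosing infinitely many distinct $z_{i,j}\in Z_{i}$ gives an inp-pattern $R_{i}(x,z_{i,j})$ of infinite depth.
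\end{proof}

In simple theories we use the usual chain condition instead.

\begin{fact}
\label{fac:simple}\cite[Theorem 4.2.12]{Wag00} For a group $G$ definable in a simple theory there are $k$ and $m$ such that no descending chain of centralizers of finite subsets of $G$ has $k$ steps of index at least $m$.
\end{fact}

\begin{prop}
\label{prop:criterion}Let $G$ be an $n$-Engel group definable in a simple or strong theory. If every wild subgroup of $G$ has finite centralizer, then $G$ is nilpotent.
\end{prop}

\begin{proof}
Suppose not, so that $G$ is infinite. By Theorem \ref{thm:local} the maximal locally nilpotent subgroups of $G$ are nilpotent. They cover $G$, so there are at least two. Let $\mathcal{I}$ be the set of finitely generated subgroups lying in two distinct ones. It contains the trivial group.

There is some $I\in\mathcal{I}$ with the following property:
\begin{itemize}
\item[$(*)$] If $I\leq I'\in\mathcal{I}$, then $C_{G}(I')$ has infinite intersection with every infinite definable subgroup of $C_{G}(I)$.
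\end{itemize}
Otherwise we get $I_{0}\leq I_{1}\leq\cdots$ in $\mathcal{I}$ and infinite definable $Z_{i}\leq C_{G}(I_{i})$ with $Z_{i}\cap C_{G}(I_{i+1})$ finite. Then $[C_{G}(I_{i}):C_{G}(I_{i+1})]$ is infinite and $C_{G}(I_{i})\succ C_{G}(I_{i+1})$ for all $i$. This contradicts Fact \ref{fac:simple} in the simple case and Lemma \ref{lem:wf} in the strong case.

Let $S\neq R$ be maximal locally nilpotent subgroups containing $I$. By Lemmas \ref{lem:basic}(2) and \ref{lem:baer}, there is some $s\in S\setminus R$ with $I'=\langle I,s\rangle\in\mathcal{I}$.

Let $H$ be any finitely generated group with $I\leq H\leq R$. By Lemma \ref{lem:basic}(3), $C_{G}(H)$ is an infinite definable subgroup of $C_{G}(I)$. So by $(*)$ the centralizer of $\langle H,s\rangle$ is infinite. Then $\langle H,s\rangle$ has no wild subgroup, and it is nilpotent by Lemma \ref{lem:basic}(1). Hence $\langle R,s\rangle$ is locally nilpotent, contradicting the maximality of $R$.
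\end{proof}

\subsection{Simple theories}

\begin{proof}[Proof of Theorem \ref{thm:main} for simple theories]
Suppose that $G$ is not nilpotent. By Proposition \ref{prop:criterion} it has a wild subgroup. Consider those centralizers of finite sets which contain a wild subgroup; $G$ is one of them. By Fact \ref{fac:simple} we can choose such a centralizer $K$ in which no other has infinite index.

Let $Z$ be the normal subgroup of all $z\in K$ with $[K:C_{K}(z)]$ finite. It is definable. Indeed, by Fact \ref{fac:simple} there is a centralizer $K_{0}$ of a finite set, of finite index in $K$, such that $[K_{0}:C_{K_{0}}(z)]<m$ for all $z\in Z$. This inequality defines $Z$ in $K$.

Let $F\leq K$ be wild. It centralizes $Z$, since it has finite orbits on $Z$. Conversely, if $z\in C_{K}(F)$, then $C_{K}(z)$ contains $F$, and so $z\in Z$ by the choice of $K$. By Lemma \ref{lem:basic}(4), $C_{K/Z}(F)$ is trivial.

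By Lemma \ref{lem:basic}(1), all wild subgroups of $K/Z$ therefore have trivial centralizer. So $K/Z$ is nilpotent by Proposition \ref{prop:criterion}. But then every wild $F\leq K$ lies in $Z$. As $F$ centralizes $Z$, it is abelian, a contradiction.
\end{proof}

\subsection{Strong theories}

Centralizers may now form infinite descending chains of infinite index. To get around this, we show that wild groups cannot act non-trivially on type-definable abelian subgroups. We use two results from the literature. An index or a group is called \emph{small} if it is smaller than the degree of saturation.

\begin{fact}
\label{fac:strong}
\begin{enumerate}
\item \cite[Proposition 4.5]{CKS} In a strong theory, let $(V_{i})_{i<\omega}$ be type-definable normal subgroups of a type-definable group. Then $\left[\bigcap_{j\neq i}V_{j}:\bigcap_{j}V_{j}\right]$ is small for some $i$.
\item \cite{HO} In an $\NTP_{2}$ theory, every small abelian subgroup of a definable group is contained in a definable subgroup with finite derived subgroup.
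\end{enumerate}
\end{fact}

\begin{lem}
\label{lem:length}Let $M$ be a module of finite length, and let $\Gamma\leq\Aut(M)$ be an Engel group such that $x-1$ is nilpotent for every $x\in\Gamma$. Then $\Gamma$ acts trivially on the factors of some series of submodules. In particular, $\Gamma$ is nilpotent.
\end{lem}

\begin{proof}
Call a subgroup \emph{triangular} if it acts trivially on the factors of such a series. Equivalently, all products of $\ell$ operators $x-1$ from the subgroup vanish, where $\ell$ is the length of $M$. Triangular groups are nilpotent, cyclic subgroups of $\Gamma$ are triangular, and by Zorn's lemma every triangular subgroup lies in a maximal one. By induction on $\ell$, a subgroup preserving a proper non-zero submodule is triangular.

Suppose that $\Gamma$ is not triangular. Then there are at least two maximal triangular subgroups, and all of them are non-trivial. If $S$ is one, its module of fixed points $\Fix(S)$ is proper and non-zero. So $S$ is the full setwise stabilizer of $\Fix(S)$, and in particular it is self-normalizing.

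Choose maximal triangular subgroups $S\neq R$ with $\Fix(S\cap R)$ minimal, and take $s$ and $S'$ as in Lemma \ref{lem:baer}. By minimality, $\Fix(S\cap S')=\Fix(S\cap R)\supseteq\Fix(R)$. So $s$ fixes $\Fix(R)$ pointwise, whence $s\in R$. This is a contradiction.
\end{proof}

Let $V$ be an object of an abelian category. A subobject $X$ is \emph{superfluous} if $X+Y=V$ implies $Y=V$. A finite sum of superfluous subobjects is superfluous. Proper subobjects $(V_{i})_{i<\omega}$ are \emph{coindependent} if $V_{i}+\bigcap_{j\leq m,\,j\neq i}V_{j}=V$ whenever $i\leq m$. The following is a standard use of the spectral category of Gabriel and Oberst \cite{GO}; for the dual form stated here, compare \cite{FH}.

\begin{lem}
\label{lem:goldie}If $V$ has no infinite coindependent family, then there is a homomorphism from $\End(V)$ to a semisimple Artinian ring whose kernel consists of the endomorphisms with superfluous image.
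\end{lem}

\begin{proof}
We prove the dual statement. So assume that $V$ has no infinite independent family of non-zero subobjects. Then it has an essential subobject $U_{1}\oplus\dots\oplus U_{d}$ with each $U_{i}$ uniform.

Form the additive category in which a morphism $X\to Y$ is a morphism from an essential subobject of $X$ to $Y$, two such being identified if they agree on an essential subobject. In this category $V\cong\bigoplus_{i}U_{i}$. A non-zero morphism $U_{i}\to U_{j}$ is represented by a monomorphism with essential image, so it is invertible. Hence the new endomorphism ring of $V$ is a finite product of matrix rings over division rings. An endomorphism of $V$ becomes zero exactly when its kernel is essential.
\end{proof}

\begin{prop}
\label{prop:kolchin}Let $G$ be an $n$-Engel group definable in a strong theory. If a wild subgroup $F$ normalizes a type-definable abelian subgroup $V$, then it centralizes $V$.
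\end{prop}

\begin{proof}
Let $x_{1},\ldots,x_{d}$ generate $F$, and let $\mathfrak{a}$ be the augmentation ideal of $\Zz[F]$. The group $\mathfrak{a}V=\sum_{i}(x_{i}-1)V$ is type-definable, and $\mathfrak{a}^{2}=\mathfrak{a}$ because $F$ is perfect. Replacing $V$ by $\mathfrak{a}V$, we may assume that $V=\mathfrak{a}V$, and we have to show that $V=0$. This is clear if $V$ is finite, so suppose that it is infinite.

Consider the quotients $X/Y$ of type-definable subgroups $Y\leq X\leq V^{r}$, for $r<\omega$, together with the homomorphisms whose graphs are type-definable. They form an abelian category. Pass to its quotient by the Serre subcategory of small groups. There $V$ is non-zero, and its subobjects are the type-definable subgroups, taken up to small index.

We check that $V$ has no infinite coindependent family $(V_{i})$. If it had, then $V_{i}+\bigcap_{j\leq m,\,j\neq i}V_{j}$ would have small index in $V$ for all $m$. By compactness the intersection of these groups over all $m$ is $V_{i}+\bigcap_{j\neq i}V_{j}$, which thus has small index too. As $[V:V_{i}]$ is not small, $\left[\bigcap_{j\neq i}V_{j}:\bigcap_{j}V_{j}\right]$ is not small. This holds for all $i$, contradicting Fact \ref{fac:strong}(1).

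Let $\pi:\End(V)\to E$ be given by Lemma \ref{lem:goldie}. Through $\pi$, the group $F$ acts by left multiplication on the right $E$-module $E$, which has finite length. By the Engel law, $(x-1)^{n}=0$ on $V$ for all $x\in F$. So by Lemma \ref{lem:length} the image of $F$ in $E^{\times}$ is nilpotent, and hence trivial. Thus each $(x_{i}-1)V$ is superfluous, and so is their sum $V$. This is absurd, since $V$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for strong theories]
Suppose that some definable $n$-Engel group is not nilpotent. By Proposition \ref{prop:criterion} it has a wild subgroup. Using Lemma \ref{lem:wf}, choose $G$ to be $\succ$-minimal among the definable $n$-Engel groups with a wild subgroup, and let $F\leq G$ be wild.

We may assume that $C_{G}(F)=1$. To see this, let $G_{1}=C_{G}(C_{G}(F))$. Then $F\leq G_{1}$ and $C_{G_{1}}(F)=Z(G_{1})$. By Lemma \ref{lem:basic}(4), the image of $F$ in $G_{1}/Z(G_{1})$ has trivial centralizer. This image is wild, and $G_{1}/Z(G_{1})$ is again $\succ$-minimal because it is a definable section of $G$.

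By Proposition \ref{prop:criterion}, some wild $F_{1}\leq G$ has an infinite centralizer $Z$. The definable group $K=C_{G}(Z)$ contains $F_{1}$, so $G\not\succ K$. Therefore $K$ has infinite intersection with every infinite definable subgroup of $G$, and the same is true of each conjugate of $K$.

It follows that $Z\cap K^{x_{1}}\cap\dots\cap K^{x_{m}}$ is infinite for all $x_{1},\ldots,x_{m}\in F$. As $F$ is countable, saturation gives some $z\neq1$ in $Z\cap\bigcap_{x\in F}K^{x}$. For $x\in F$, the element $z^{x}\in Z^{x}$ centralizes $K^{x}$, which contains $z$. So the $F$-conjugates of $z$ generate a countable abelian group $A$, normalized by $F$.

By Fact \ref{fac:strong}(2), $A$ lies in a definable subgroup $Y$ with finite derived subgroup. The group $V=\bigcap_{x\in F}Y^{x}$ is type-definable, contains $A$ and is normalized by $F$. Its derived subgroup is finite, so it is centralized by $F$, and hence trivial. By Proposition \ref{prop:kolchin}, $F$ centralizes $V$. In particular $z\in C_{G}(F)=1$, a contradiction.
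\end{proof}

\section{\label{sec:questions}Questions and further directions}

\subsection{Arbitrary $\NTP_{2}$ theories}

In view of Theorem \ref{thm:main}, it is natural to strengthen the conjecture of \cite{DDT} as follows.

\begin{conjecture}
Every $n$-Engel group definable in an $\NTP_{2}$ theory is nilpotent.
\end{conjecture}

By Theorem \ref{thm:local} and Lemma \ref{lem:basic}(1), this says exactly that such a group has no wild subgroup. Section \ref{sec:strong} relies on minimal choices, such as that of $I$ in $(*)$. We do not know how to make these choices in an $\NIP$ theory which is neither stable nor strong.

\subsection{Engel elements}

In the stable case more is known: the bounded left Engel elements form the Fitting subgroup \cite{Wag99}. Our argument applies Fact \ref{fac:engel}(1) to arbitrary finitely generated subgroups, so it needs the Engel law to hold in the whole group.

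\begin{problem}
Let $G$ be a group definable in a simple theory. Does every bounded left Engel element of $G$ lie in a nilpotent normal subgroup?
\end{problem}

\end{document}
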